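\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title[Two twisted bicanonical base points]{A short proof that a twisted
bicanonical system has two base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favale and Pignatelli showed that the surfaces with $p_g=0$, $K^2=3$ and
fundamental group $\Z_4\ltimes\Z_4$ constructed by Bini, Favale, Neves and
Pignatelli carry a twisted bicanonical system with exactly two simple base
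points. We give a short proof, based on one rational curve and five
reducible polynomials. As a consequence we recover, without a computer,
that for the general surface of the family the induced map is birational
onto a surface of degree $10$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bombieri \cite{Bom}, much attention has gone to the few
minimal complex surfaces of general type $S$ whose pluricanonical systems
have base points. A \emph{twisted bicanonical system} on $S$ is a system
$|2K_S+\eta|$ with $\eta$ numerically trivial. Reider's theorem \cite{Rei}
implies that all these systems are free when $K_S^2\geq5$. In the opposite
direction, Mendes Lopes and Pardini \cite{MP} found surfaces with $K^2=2$
whose bicanonical system has two base points. The first twisted
bicanonical systems with base points and $K^2=3$ were given by Favale and
Pignatelli, whose main result is the following.

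\begin{thm}[{\cite[Theorem 1]{FP}}]\label{thm:main}
Let $\M$ be the family of \cite{BFNP} of minimal surfaces of general type
with $p_g=0$, $K^2=3$ and $\pi_1\cong\Z_4\ltimes\Z_4$. Every $S\in\M$ has a
class $\eta\in\Pic(S)$ of order $2$, not divisible by $2$, such that the
base scheme of $|2K_S+\eta|$ consists of two reduced points.
\end{thm}

The surface $S$ is a free quotient of a divisor in a threefold
$V\subset(\PP^1)^4$. In \cite{FP} the class $\eta$ is identified by
comparing representations through the holomorphic Lefschetz formula. The
base points are found by taking a basis of an eigenspace of polynomials,
importing from \cite[Lemma 4.1]{BFNP} the case analysis which gives its
$64$ common zeros, and selecting those on $V$. This determines the base
locus as a set. For general $S$, simplicity can then be read off from the
degree of the image, which is computed there with MAGMA.

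The proof given here needs none of these steps. The class $\eta$ is read
off from one relation in the group. Base points exist because, by symmetry,
all invariant polynomials are proportional on a certain rational curve in
$V$. Five invariants of the form $f(x,y)f(z,w)$ then show both that there
are no further base points and that the base scheme is reduced. From
\cite{BFNP} we take only the construction of $\M$.

The same invariants give a proof by hand of the first half of
\cite[Theorem 2]{FP}.

\begin{thm}\label{thm:map}
For general $S\in\M$, the system $|2K_S+\eta|$ maps $S$ birationally onto a
surface of degree $10$ in $\PP^3$.
\end{thm}

We do not revisit the results of \cite{FP} on the singularities of this
surface and on tacnodal surfaces.

Several ingredients have earlier sources. The sign in \eqref{eq:sign} is
noticed in \cite[\S2]{FP}. Three of the five invariants appear, already
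factored, in \cite[\S4.1]{BFNP}; what we add is that two linear
combinations of the other polynomials listed there factor in the same way.
Finally, in \cite[Theorem 4.4]{MP} base points are obtained by cutting a
covering surface with rational curves through fixed points of the group,
and our argument for smoothness at the base points is modelled on the one
given there.

\medskip

Section \ref{sec:family} presents $\M$ in convenient coordinates.

Section \ref{sec:base} contains the proof of Theorem \ref{thm:main}, whose
two main steps are Propositions \ref{prop:eta} and \ref{prop:B}.

Section \ref{sec:map} deduces Theorem \ref{thm:map}.

\section{The surfaces}\label{sec:family}

Let $X=(\PP^1)^4$, with affine coordinates $x,y,z,w$. In the notation of
\cite{BFNP,FP} these are $x_{11}/x_{10}$, $x_{21}/x_{20}$, $x_{31}/x_{30}$
and $-x_{41}/x_{40}$; note the last sign. The automorphisms
\[
g(x,y,z,w)=(y,-x,-w,z),\qquad h(x,y,z,w)=(z,w,1/x,1/y)
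\]
generate the group
$G=\langle g,h\mid g^4=h^4=1,\ ghg=h\rangle\cong\Z_4\ltimes\Z_4$.

We write $\OO(d)$ for $\OO_X(d,d,d,d)$ and regard its sections as
polynomials of degree at most $d$ in each variable. Zero loci are always
taken in the projective variety. We lift $g$ and $h$ to $\OO(1)$, and hence
to every $\OO(d)$, by
\[
\gamma P=P(y,-x,-w,z),\qquad \theta P=(xy)^dP(z,w,1/x,1/y).
\]
Substitution gives
\begin{equation}\label{eq:sign}
\gamma^4=\theta^4=1,\qquad \gamma\theta\gamma=(-1)^d\,\theta .
\end{equation}
So $\gamma$ and $\theta$ define a $G$-linearization of $\OO(2)$. Let
$W\subset H^0(\OO(2))$ be the space of invariant sections. Equivalently,
$P\in W$ if and only if the rational function $P/xyzw$ is $G$-invariant.

Let $V\in|\OO(1)|$ be the threefold defined by
\[
F=(x-w)(1-yz)+i(y-z)(1-xw).
\]
It is preserved by $G$, since $\gamma F=-iF$ and $\theta F=-F$.

\begin{defin}
We call $Q\in W$ \emph{admissible} if $T=\{F=Q=0\}$ is a simply connected
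surface, with at most rational double points, on which $G$ acts freely. We
then denote by $\tilde T$ the minimal resolution of $T$, and by
$\pi\colon\tilde T\to S=\tilde T/G$ the quotient map.
\end{defin}

The family $\M$ consists of such surfaces $S$, with $Q$ varying in an open
set of admissible elements of a linear subspace of $W$, recalled below
(\cite[Theorem 5.3]{BFNP}; see also \cite[\S2]{FP}). We will prove Theorem
\ref{thm:main} for every admissible $Q$.

Consider the following sections of $\OO_{\PP^1\times\PP^1}(2,2)$:
\begin{gather*}
f_0=uv,\qquad f_1=1+u^2v^2,\qquad f_2=u^2+v^2,\\
f_\pm=u(1+v^2)\pm iv(1+u^2).
\end{gather*}
Each satisfies $u^2v^2f(1/u,1/v)=f(u,v)$ and is an eigenvector of the
rotation $(u,v)\mapsto(v,-u)$. Since $g$ acts by this rotation on $(x,y)$
and by its inverse on $(z,w)$, we get
\[
N_k:=f_k(x,y)\,f_k(z,w)\in W\qquad\text{for }k\in\{0,1,2,+,-\}.
\]
The subspace used in \cite{BFNP} is spanned by the $N_k$ and by the
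invariant $(1+x^2)(1+y^2)(1+z^2)(1+w^2)$. In the notation of \cite{FP},
$N_\pm=U_1\pm iU_0$.

One more symmetry will halve the work. The involution
\[
\sigma(x,y,z,w)=(x,1/y,1/z,w)
\]
preserves $V$, because $yz\,(F\circ\sigma)=-F$. It normalizes $G$, because
$\sigma g\sigma=h^2g$ and $\sigma h\sigma=h^{-1}$. Acting by substitution
on the functions $P/xyzw$, it therefore preserves $W$. It exchanges $N_1$
with $N_2$, and fixes $N_0$, $N_+$ and $N_-$.

\section{The twisted bicanonical system and its base points}
\label{sec:base}

Fix an admissible $Q$.

\begin{prop}\label{prop:eta}
There is $\eta\in\Pic(S)$ of order $2$, not divisible by $2$, such that
$\pi^*H^0(2K_S+\eta)$ is the pull-back of $W$ to $\tilde T$.
\end{prop}

\begin{proof}
As $\tilde T$ is simply connected, the torsion subgroup of $\Pic(S)$ is
$\Hom(G,\C^*)$. By adjunction $\omega_{\tilde T}\cong\OO_{\tilde T}(1)$.
Two lifts of an automorphism of $\tilde T$ to a line bundle differ by a
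constant, so the pull-back of $2$-forms by $g$ and $h$ is given by
$a\gamma$ and $b\theta$ for some $a,b\in\C^*$. By \eqref{eq:sign}, the
relations $ghg=h$ and $h^4=1$ force $a^2=-1$ and $b^4=1$.

Hence $\OO_{\tilde T}(2)$, linearized by $(-\gamma,b^2\theta)$, descends to
$2K_S$. Linearized by $(\gamma,\theta)$, it descends to $2K_S+\eta$, where
$\eta$ is the character $g\mapsto-1$, $h\mapsto b^2=\pm1$. This has order
$2$. A half of $\eta$ would be torsion, hence a character $\chi$ with
$\chi(g)^2=-1$, whereas $ghg=h$ gives $\chi(g)^2=1$.

Finally, the Koszul complex
\[
0\to\OO(-1)\to\OO\oplus\OO(1)\to\OO(2)\to\OO_T(2)\to0
\]
and the vanishing of $H^1(\OO\oplus\OO(1))$ and $H^2(\OO(-1))$ show that
$H^0(\OO(2))$ surjects onto $H^0(\OO_T(2))=H^0(\OO_{\tilde T}(2))$.
Averaging over $G$, we see that $W$ surjects onto the invariant sections.
\end{proof}

Since $F(0,0,z,w)=-w-iz$, the scheme $V\cap\{x=y=0\}$ is the smooth
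rational curve
\[
C=\{(0,0,t,-it)\mid t\in\PP^1\},
\]
on which $\OO(2)$ has degree $4$. The next lemma is the source of the base
points.

\begin{lem}\label{lem:C}
Every $P\in W$ restricts to $C$ as $P(0,0,0,0)\,(1-t^4)$.
\end{lem}

\begin{proof}
The automorphism $g$ acts on $C$ by $t\mapsto it$, so $P|_C$ involves only
$1$ and $t^4$. Thus $P|_C=\alpha-\beta t^4$, where $\alpha$ and $\beta$ are
the coefficients of $1$ and $z^2w^2$ in $P$. These are equal, since
$\theta$ permutes the monomials and sends $z^2w^2$ to $1$.
\end{proof}

Let $p=(0,0,1,-i)$ be the point $t=1$ of $C$.

\begin{prop}\label{prop:B}
The subscheme $B\subset V$ defined by the five $N_k$ is reduced, and is the
disjoint union of the $G$-orbits of $p$ and $\sigma(p)$.
\end{prop}

\begin{proof}
The scheme $B$ is preserved by $G$ and by $\sigma$. As $N_1(0,0,0,0)=1$,
Lemma \ref{lem:C} shows that $B\cap C$ is the reduced scheme $\{t^4=1\}$,
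the orbit of $p$ under $\langle g\rangle$.

We claim that $G$ and $\sigma$ move any point of $B$ into $C$. The zero
locus of $N_0=xyzw$ consists of the eight divisors where a coordinate is
$0$ or $\infty$. The group $G$ permutes them transitively, so we may assume
$x=0$. Suppose $y\neq0,\infty$. Then $f_1,f_2,f_+$ take the non-zero values
$1,y^2,iy$ at $(0,y)$, so all three vanish at $(z,w)$. But
$f_1(z,w)=f_2(z,w)=0$ means $\{z^2,w^2\}=\{1,-1\}$, and then exactly one of
the two summands of $f_+(z,w)$ is zero, a contradiction. So
$y\in\{0,\infty\}$, and applying $\sigma$ if necessary we get $x=y=0$, as
claimed.

Thus $B=Gp\cup G\sigma(p)$ as a set. The two orbits are distinct, because
the $G$-invariant set
\[
\{x=y\in\{0,\infty\}\}\cup\{z=w\in\{0,\infty\}\}
\]
contains $p$ but not $\sigma(p)=(0,\infty,1,-i)$.

By symmetry it is enough to check reducedness at $p$. There the factors
$f_\pm(z,w)$ are units, as $f_\pm(1,-i)=\pm2$. So the local ideal of $B$
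contains $f_+(x,y)$ and $f_-(x,y)$, hence $x(1+y^2)$ and $y(1+x^2)$, hence
$x$ and $y$. Therefore near $p$ the scheme $B$ equals $B\cap C$, which is
reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every element of $W$ vanishes at $p$ by Lemma \ref{lem:C}. Since $G$ and
$\sigma$ preserve $W$, every element of $W$ vanishes on the reduced scheme
$B$. In particular $B\subset T$, and, as $W$ contains the $N_k$, the base
scheme of $W$ on $T$ is exactly $B$.

We check that $T$ is smooth along $B$. The origin lies on $V$ and is fixed
by $g$, so $Q(0,0,0,0)\neq0$. By Lemma \ref{lem:C} the scheme
$T\cap\{x=y=0\}$ is then finite and reduced. So $x,y$ generate the maximal
ideal of the surface $T$ at $p$, and $T$ is smooth at $p$. The same
argument applies to $\sigma(T)$, on which $G$ also acts freely, so $T$ is
smooth at $\sigma(p)$.

Hence the base scheme of $W$ on $\tilde T$ is again $B$, the reduced union
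of two $G$-orbits. Since $\pi$ is \'etale, Proposition \ref{prop:eta} shows
that the base scheme of $|2K_S+\eta|$ consists of the two reduced points
$\pi(p)$ and $\pi(\sigma(p))$.
\end{proof}

\section{The associated rational map}\label{sec:map}

Let $\hat S$ be the blow-up of $S$ at $\pi(p)$ and $\pi(\sigma(p))$, with
exceptional curves $E$ and $E'$ respectively. Riemann--Roch and
Kawamata--Viehweg vanishing give $h^0(2K_S+\eta)=4$. By Theorem
\ref{thm:main}, the moving part $|H|$ of the pull-back of $|2K_S+\eta|$
defines a morphism $\psi\colon\hat S\to\PP^3$, with
\[
H^2=12-2=10,\qquad HE=1.
\]
So $\Sigma=\psi(\hat S)$ is a surface, and $\psi$ maps $E$ isomorphically
onto a line $\ell\subset\Sigma$.

\begin{proof}[Proof of Theorem \ref{thm:map}]
It suffices to find $q\in\Sigma$ whose scheme-theoretic fibre is one
reduced point. Indeed $\psi$ is then finite over a neighbourhood of $q$,
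and $\OO_{\Sigma,q}\to(\psi_*\OO_{\hat S})_q$ is surjective by Nakayama's
lemma. So $\psi$ is birational and $\deg\Sigma=H^2=10$.

Let $Z\subset\hat S$ be the common zero scheme of the sections of $H$
induced by $N_0$ and $N_2$. We saw that $x,y$ are local coordinates on $T$
at $p$. There $N_0$ is a unit times $xy$, and $N_2$ is a multiple of
$x^2+y^2$. So $Z$ contains $E$, and coincides with $E$ near the general
point of $E$. We claim that, for general $Q$, every other curve in $Z$ is
contracted by $\psi$. The curves coming from the resolution of $T$ are
contracted, so we have to exclude $E'$ and the curves coming from curves
of $T$.

By Lemma \ref{lem:C}, $N_1|_V$ has non-zero differential at $p$, so
$N_2|_V$ has non-zero differential at $\sigma(p)$. The cotangent space of
$V$ at $\sigma(p)$ has dimension at least $3$, and by Proposition
\ref{prop:B} it is spanned by the $dN_k$. So for general $Q$ the
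differential $dN_2$ is not a multiple of $dQ$ there. Then $N_2|_T$ vanishes
to order exactly one at $\sigma(p)$, and $E'\not\subset Z$.

The surface $V\cap\{x=0\}$ has equation $w(1-yz)=i(y-z)$ in $(\PP^1)^3$, so
it is irreducible, and $N_2$ does not vanish at its point $(0,1,1,0)$.
Using the action of $G$ we deduce that $V\cap\{N_0=N_2=0\}$ contains only
finitely many irreducible curves (compare \cite[Lemma 4]{FP}). As $B$ is
finite, the general $T$ contains none of them. This proves the claim.

The linear forms on $\PP^3$ corresponding to $N_0$ and $N_2$ vanish on
$\ell$, so the fibre of $\psi$ over any $q\in\ell$ is a subscheme of $Z$.
By the claim, for general $q\in\ell$ it lies in the open subset of $Z$
where $Z$ coincides with $E$. Since $E\to\ell$ is an isomorphism, this
fibre is one reduced point.
\end{proof}

\end{document}
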